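\documentclass[12pt]{amsart}
\usepackage{amssymb}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[subsection]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{question}[theorem]{Question}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\newcommand{\bbQ}{{\mathbb Q}}
\newcommand{\bbZ}{{\mathbb Z}}
\newcommand{\bbF}{{\mathbb F}}
\newcommand{\cd}{\operatorname{cd}}
\newcommand{\vcd}{\operatorname{vcd}}
\newcommand{\Lk}{\operatorname{Lk}}
\newcommand{\rk}{\operatorname{rk}}

\title{Blow-ups and the Rational Dimension of Coxeter Groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
The rational cohomological dimension of a group with a finite
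classifying space can be smaller than the integral one.  In the known
examples the ratio of the two is at least $2/3$.  We show that it can be
arbitrarily close to $1/2$: whenever $r\leq n\leq 2r-1$, there is a
right-angled Coxeter group whose virtual cohomological dimension is $n$
over $\bbZ$ and $r$ over $\bbQ$.  Its fundamental tile is built by
repeatedly multiplying by a surface in which each polygon belongs to many
independent M\"obius bands.  We also show that $2r-1$ cannot be exceeded
when the integral dimension equals the dimension of the Davis complex.
\end{abstract}

\maketitle

\section{Introduction}\label{s:intro}

Suppose $\Gamma$ is a nontrivial group with a finite classifying space.
Its cohomological dimensions over $\bbQ$ and over $\bbZ$ satisfy
$\cd_{\bbQ}\Gamma\leq\cd_{\bbZ}\Gamma$, and Bestvina and Mess \cite{BM}
discovered that the inequality can be strict.  Their example, a subgroup
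of finite index in a right-angled Coxeter group whose nerve is
$\mathbb{RP}^2$, has dimensions $2$ and $3$.  Further examples were
studied by Dicks and Leary \cite{DL} and by Dranishnikov \cite{Dr1}.
Direct products make the difference of the two dimensions as large as one
likes, but they do not improve the ratio.  This leaves the following
problem.
\begin{quote}
Can $\cd_{\bbQ}\Gamma/\cd_{\bbZ}\Gamma$ be smaller than $2/3$?
\end{quote}
The problem list \cite{K} poses this for hyperbolic groups.  It also
records Dranishnikov's question of whether the boundary of a Coxeter
group can have rational dimension $1$ and arbitrarily large covering
dimension (see also \cite{Dr3}).  As far as we know, no group with a
finite classifying space, hyperbolic or not, was known to have ratio
below $2/3$.

This paper has two results.
\begin{itemize}
\item For all integers $r$ and $n$ with $1\leq r\leq n\leq 2r-1$ there is
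a right-angled Coxeter group $W$ with $\vcd_{\bbQ}W=r$ and
$\vcd_{\bbZ}W=n$ (Theorem~\ref{thm:main}).  So the answer to the problem
above is yes, even for fundamental groups of finite nonpositively curved
cube complexes, where the ratios $3/5, 4/7, 5/9,\ldots$ all occur.
\item If $W$ is an infinite right-angled Coxeter group and $\vcd_{\bbZ}W$
equals the dimension of its Davis complex, then
$\vcd_{\bbZ}W\leq 2\vcd_{\bbQ}W-1$ (Theorem~\ref{thm:bound}).
\end{itemize}
We should say at once what is not proved.  Our groups contain $\bbZ^2$
when $r\geq2$, so the hyperbolic form of the problem remains open.  The
second result answers Dranishnikov's question negatively only under its
extra hypothesis.

The construction shares a feature with the blow-ups of Davis, Januszkiewicz and
Scott \cite{DJS}.  They replace a cell $Z$ by an interval bundle $Z_{\#}$
over $\partial Z/\pm1$ having the same boundary.  The result is tiled by
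copies of one tile, with some of the faces glued by a twist, and its
asphericity is read off from a flag condition on the poset of faces of
the tile.  When $Z$ is a polygon, $Z_{\#}$ is a M\"obius band.  The
feature we exploit is that $(Z_{\#},\partial Z)$ still has a fundamental
class mod $2$, but has none over $\bbQ$.  We use a similar twisted gluing to
build a tile, and then reflect that tile in the ordinary way.

Here is the simplest example.  Let $Z$ be a decagon, so that $Z_{\#}$
is a ring of five squares.  The boundary of $Z_{\#}\times[0,1]$ is a
Klein bottle divided into twenty squares.  The right-angled Coxeter group
with one generator for each square has dimensions $2$ and $3$.  Thus,
multiplying the interval by a blown-up polygon has added two to the
integral dimension and only one to the rational dimension.

One would like to repeat this with an $n$-dimensional tile $D$ of
rational dimension $r$ in place of the interval.  The difficulty is that
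the M\"obius band has to be cut into disks, and a disk times a face of $D$
may contribute rational homology in degree $r+2$.  However, this happens
only for faces of codimension at most $n-r$.  Over those faces we merge
the disks into nonorientable regions, and we cone the regions off.  The
cones contribute homology in degrees at most $n-r+2$, which is $r+1$ when
$n=2r-1$.  Since the faces of $D$ intersect one another, the merging has
to be done in many independent ways at once, without violating the flag
condition.

In Section~\ref{s:tiles} we translate the problem into one about posets.
In Section~\ref{s:surface} we construct the surface that replaces the
M\"obius band.  It is defined by a finite group with no short cycles of
cosets.  Groups of this kind, and the use of retractions to study them,
are due to Januszkiewicz and \'Swi\k{a}tkowski \cite{JS} and to Otto
\cite{O} (see also \cite{ABO}); we give a short proof of the version we
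need.  The inductive step is in Section~\ref{s:product}, and the upper
bound is in Section~\ref{s:bound}.

\section{Tiles and their nerves}\label{s:tiles}

\subsection{The dimension of a right-angled Coxeter group}

Let $L$ be a finite flag complex with vertex set $S$.  The right-angled
Coxeter group $W_L$ is generated by involutions indexed by $S$, two of
which commute when they span an edge.  Its commutator subgroup has finite
index and is the fundamental group of a finite nonpositively curved cube
complex.  For $T\subset S$, let $L_T$ be the full subcomplex on $T$.  We
count the empty set as a simplex, with link $L$.

We quote two facts.  The first is Davis's formula \cite[Section 8.5]{D};
see also \cite{Dr1,CKV}.

\begin{theorem}\label{thm:davis}
Let $k$ be $\bbZ$ or a field.  Then $\vcd_kW_L$ is the largest $i$ such
that $\widetilde H^{i-1}(L_{S-\sigma};k)\neq0$ for some simplex $\sigma$.
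\end{theorem}

Since $W_{L_T}$ is a subgroup of $W_L$, one may equally well let $T$ range
over all subsets of $S$ and use $\widetilde H^{i-1}(L_T;k)$.  By universal
coefficients, $\vcd_{\bbZ}W_L$ is the maximum of $\vcd_kW_L$ over all
fields $k$.  The second fact is \cite[Proposition 3.1]{KM}.

\begin{theorem}\label{thm:leray}
Let $k$ be a field and $d\geq 0$.  Then $\widetilde H_i(L_T;k)=0$ for all
$T\subset S$ and all $i\geq d$ if and only if
$\widetilde H_i(\Lk\sigma;k)=0$ for all simplices $\sigma$ and all
$i\geq d$.
\end{theorem}

\subsection{Flag posets}

We identify a poset with its order complex when speaking of homology.  A
subset of a poset is {\em bounded} if it has an upper bound.

\begin{definition}
A finite poset $P$ is a {\em flag poset} if every subset whose elements
are pairwise bounded has a least upper bound.
\end{definition}

The least upper bound of the empty set is a least element, denoted $0$.
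One should think of $P$ as the set of faces of a tile, ordered by reverse
inclusion, with $0$ the tile itself.  The {\em rank} $\rk(x)$ is the
largest $p$ for which there is a chain $0=x_0<\cdots<x_p=x$, and the {\em
length} of $P$ is the largest rank.  Put
\[H_*(x;k)=H_*(P_{\geq x},P_{>x};k)=\widetilde H_{*-1}(P_{>x};k).\]
If $P$ has length at most $n$, then
\begin{equation}\label{eq:length}
H_i(x;k)=0\quad\text{for } i>n-\rk(x).
\end{equation}

The {\em nerve} of $P$ is the complex $L(P)$ whose simplices are the
bounded subsets of $P-\{0\}$.  It is a flag complex.  We write $W_P$ for
$W_{L(P)}$.

\begin{proposition}\label{prop:vcd}
For any field $k$, $\vcd_kW_P$ is the largest $i$ such that
$H_i(x;k)\neq0$ for some $x\in P$.
\end{proposition}

\begin{proof}
Let $\sigma$ be a simplex of $L(P)$, with least upper bound $x$.  If some
$v$ with $0<v\leq x$ is not in $\sigma$, then $\Lk\sigma$ is a cone with
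vertex $v$.  Otherwise $\sigma=P_{\leq x}-\{0\}$, and every $x\in P$
arises in this way.  In this case, send each nonempty simplex $\tau$ of
$\Lk\sigma$ to the least upper bound of $\sigma\cup\tau$.  This is an
order-preserving map to $P_{>x}$.  The preimage of $\{y\mid x<y\leq z\}$
is the full simplex on the nonempty set $P_{\leq z}-P_{\leq x}$.  By
Quillen's fiber lemma \cite[Proposition 1.6]{Q}, the map is a homotopy
equivalence.  Now apply Theorems~\ref{thm:davis} and \ref{thm:leray}.
\end{proof}

\begin{definition}\label{def:type}
Let $r\geq1$.  A flag poset $P$ has {\em type $r$} if
\begin{enumerate}
\item its length is at most $2r-1$,
\item $H_i(x;\bbQ)=0$ for all $x\in P$ and all $i>r$, and
\item $H_{2r-1}(0;\bbF_2)\neq0$.
\end{enumerate}
\end{definition}

\begin{corollary}\label{cor:type}
If $P$ has type $r$, then $\vcd_{\bbZ}W_P=2r-1$ and
$\vcd_{\bbQ}W_P\leq r$.
\end{corollary}

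\begin{example}\label{ex:interval}
The face poset of an interval consists of $0$ and two incomparable
elements.  It has type $1$, and its group is the infinite dihedral group
$D_\infty$.
\end{example}

\section{A polygon blown up in many ways}\label{s:surface}

Throughout this section $J$ is a nonempty finite set, and $F_T$ is the
free group on a subset $T$ of $J$.

\subsection{The finite group}

We define a quotient $G_T$ of $F_T$ by induction on the cardinality of
$T$.  Let $G_\emptyset$ be trivial.  For $t\in T$, let
\[\phi_t:F_T\longrightarrow\bbF_5[G_{T-t}]\rtimes G_{T-t}\]
be the homomorphism sending $t$ to $(1,1)$ and every other generator $s$
to $(0,s)$.  The multiplication on the right is $(a,g)(b,h)=(a+gb,gh)$.
Let $G_T$ be the image of $F_T$ under the product of the $\phi_t$,
$t\in T$.  It is a finite $5$-group, and $G_{\{t\}}$ has order $5$.

\begin{lemma}
For $T'\subset T$, the inclusion $F_{T'}\rightarrow F_T$ and the
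retraction $F_T\rightarrow F_{T'}$ that kills $T-T'$ descend to
homomorphisms $G_{T'}\rightarrow G_T\rightarrow G_{T'}$.
\end{lemma}

\begin{proof}
We use induction on the cardinality of $T$, and may assume $T'=T-u$.  The
retraction is the second component of $\phi_u$.  Suppose $w\in F_{T'}$ is
trivial in $G_{T'}$.  Then $\phi_u(w)$ is trivial.  For $t\in T'$, the
restriction to $F_{T'}$ of the map $\phi_t$ for $T$ is the map $\phi_t$
for $T'$, followed by the map induced by $G_{T'-t}\rightarrow G_{T-t}$.
So $\phi_t(w)$ is trivial as well.
\end{proof}

Put $G=G_J$.  Thus, $G_T$ is a subgroup of $G$, and there is a retraction
$\rho_T:G\rightarrow G_T$ killing $J-T$.  It follows that
$G_T\cap G_{T'}=G_{T\cap T'}$, that $s\notin G_T$ for $s\in J-T$, and that
each generator has order $5$.

\begin{lemma}\label{lem:lift}
Suppose $h_1e_1h_2e_2h_3e_3=1$ in $G$, where $h_i\in G_{T_i}$ and each
$e_i$ is either $1$ or a letter $s^{\pm1}$, $s\in J$.  Then the $h_i$ have
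lifts $\tilde h_i\in F_{T_i}$ such that
$\tilde h_1e_1\tilde h_2e_2\tilde h_3e_3=1$ in $F_J$.
\end{lemma}

\begin{proof}
The proof is by induction on the number of letters among the $e_i$.
Indices are read mod $3$.

Suppose there are no letters.  Put $a=\rho_{T_1}(h_2)^{-1}$ and
$c=\rho_{T_1}(h_3)$, so that $a\in G_{T_1\cap T_2}$ and
$c\in G_{T_1\cap T_3}$.  Applying $\rho_{T_1}$ to the relation gives
$h_1=c^{-1}a$.  Hence, $b=ah_2=ch_3^{-1}$ lies in
$G_{T_2}\cap G_{T_3}=G_{T_2\cap T_3}$.  We have $h_2=a^{-1}b$ and
$h_3=b^{-1}c$, so it suffices to lift $a$, $b$ and $c$ to the
corresponding free groups.

If some $e_i$ is a letter from $T_i\cup T_{i+1}$, we absorb it into $h_i$
or $h_{i+1}$ and apply induction.  So we may assume that this does not
happen and that $e_2=t^\epsilon$, where $\epsilon=\pm1$ and
$t\notin T_2\cup T_3$.  There are two cases.

{\em Case 1: $t\notin T_1$.}  Applying $\rho_{\{t\}}$ shows that the
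exponent sum of $t$ in $e_1,e_2,e_3$ is divisible by $5$.  So exactly one
of $e_1,e_3$ involves $t$, and it equals $t^{-\epsilon}$.

{\em Case 2: $t\in T_1$.}  Then neither $e_1$ nor $e_3$ involves $t$, and
both are killed by $\rho_{T_1}$.  Applying $\rho_{T_1}$ to the relation
gives $h_1=at^{-\epsilon}b$ with $a,b\in G_{T_1-t}$.  Substitute this for
$h_1$.

In both cases, a cyclic permutation of the relation reads
$t^{-\epsilon}ut^{\epsilon}v=1$, with $u,v\in G_{J-t}$.  In Case 1 one of
$u,v$ is a single $h_i$ and the other has the form $h_je_jh_{j+1}$.  In
Case 2, $u=be_1h_2$ and $v=h_3e_3a$.  The image of the relation under
$\phi_t$ is $(\epsilon(u-1),uv)$.  Hence, $u=1$ and $v=1$.  These are
relations of the original kind with fewer letters, so both lift.  The
lifts combine to give the required one; in Case 2 we take
$\tilde h_1=\tilde at^{-\epsilon}\tilde b$.
\end{proof}

\subsection{The surface $B$}

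Let $\Delta$ be a polygon with $4|J|$ sides, which we call alternately
{\em doors} and {\em rims}.  Name the doors $s^+$ and $s^-$, $s\in J$, in
any order, and say that both have {\em label} $s$.  Direct all sides
according to an orientation of $\partial\Delta$.

Take a copy $g\Delta$ for each $g\in G$.  Glue the door $s^+$ of $g\Delta$
to the door $s^-$ of $gs\Delta$ so that their directions agree.  Thus, the
orientations of the two polygons disagree across every door.  The result
is a compact connected surface $B$, whose boundary is the union of the
rims.  The same construction with $F_J$ in place of $G$ gives a tree of
polygons $\widetilde B$, which is the universal cover of $B$.

\begin{definition}
For $T\subset J$, a {\em $T$-region} is the union of the polygons
$g\Delta$, where $g$ runs over a left coset of $G_T$.  A {\em face} of $B$
is a region, a door, a rim, or a vertex.  The faces of $\widetilde B$ are
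defined in the same way, using $F_T$.
\end{definition}

A $T$-region is a connected subsurface.  Its boundary consists of its
rims and those of its doors whose label is not in $T$.  An
$\emptyset$-region is a single polygon, and the only $J$-region is $B$.

\begin{example}
An $\{s\}$-region is a ring of five polygons, with the orientation
reversed five times.  So it is a M\"obius band.  When $J=\{s\}$, $B$ is
the blow-up of a decagon in the sense of \cite{DJS}.
\end{example}

\begin{lemma}\label{lem:nonorientable}
If $Q$ is a $T$-region of $B$ and $T\neq\emptyset$, then
$H_2(Q,\partial Q;\bbQ)=0$ and $H_2(Q,\partial Q;\bbF_2)=\bbF_2$.
\end{lemma}

\begin{proof}
$Q$ contains an $\{s\}$-region for $s\in T$, so it is nonorientable.
\end{proof}

\subsection{Intersections of faces}

\begin{proposition}\label{prop:helly}
\leavevmode
\begin{enumerate}
\item A nonempty intersection of two faces of $B$ is a face.  If it is a
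region, then the two faces are a $T$-region and a $T'$-region, and it is
a $(T\cap T')$-region.
\item Any family of pairwise intersecting faces of $B$ has a common point.
\end{enumerate}
\end{proposition}

\begin{proof}
First consider $\widetilde B$.  Its regions correspond to subtrees of the
Cayley tree of $F_J$.  So two regions meet in a region as in (1), in one
door, or not at all.  The other cases of (1) are immediate.  Divide each
polygon into squares by joining its center to the midpoints of its sides.
Since $\Delta$ has at least four sides, $\widetilde B$ becomes a CAT($0$)
square complex.  Each face is a connected subcomplex whose links are full
subcomplexes of the ambient links, so it is convex.  Finitely many
pairwise intersecting convex subcomplexes of a CAT($0$) cube complex have
a common point \cite[Theorem 2.2]{R}.

Now consider $B$.  The preimage of a face is a disjoint union of faces of
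$\widetilde B$, which we call its lifts.  (For a $T$-region this holds
because $s\notin G_T$ when $s\notin T$.)  Suppose $Q_1,Q_2,Q_3$ are faces
and $z_i\in Q_i\cap Q_{i+1}$.  We claim there are lifts with
$\tilde z_i\in\widetilde Q_i\cap\widetilde Q_{i+1}$ for all $i$ mod $3$.

If $Q_i$ is a $T_i$-region, let $A_i$ be its coset.  Otherwise, put
$T_i=\emptyset$ and let $A_i=\{g\}$, where $g\Delta\supset Q_i$.  Choose
$g_i\in A_i$ and $g_i'\in A_{i+1}$ whose polygons contain $z_i$.  Either
$g_i'=g_i$, or $z_i$ lies on a door between these polygons.  Accordingly,
$g_i'=g_ie_i$, where $e_i$ is $1$ or the letter of that door.  Put
$h_i=(g_{i-1}')^{-1}g_i\in G_{T_i}$.  Then $h_1e_1h_2e_2h_3e_3=1$.  By
Lemma~\ref{lem:lift}, this closed chain of polygons lifts to a closed
chain in $\widetilde B$, with the step $h_i$ taking place inside one
$T_i$-region.  This proves the claim.

The claim gives (2) for three faces.  For (1), fix $z\in Q\cap Q'$ and a
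lift $\tilde z$, and let $\widetilde Q$ and $\widetilde Q'$ be the lifts
through $\tilde z$.  Given $z'\in Q\cap Q'$, apply the claim to $Q,Q',Q'$
and $z,z',z'$.  The two lifts of $Q'$ meet, so they coincide.  After a
deck transformation, we find a lift of $z'$ in
$\widetilde Q\cap\widetilde Q'$.  Thus, $Q\cap Q'$ is the image of
$\widetilde Q\cap\widetilde Q'$, and (1) follows.  Finally, (2) follows by
induction on the number of faces, replacing two of them by their
intersection.
\end{proof}

\section{The blown-up product}\label{s:product}

Fix a flag poset $P$ of type $r$, and put
\[J=\{x\in P\mid\rk(x)\leq r-1\}.\]
Let $B$ be the surface associated to this set $J$.

\subsection{The poset $P_{\#}$}

For $x\in P$, put $T(x)=\{s\in J\mid s\geq x\}$.  Then $T(0)=J$, and
$T(x)$ is nonempty if and only if $x\in J$.  If $x$ is the least upper
bound of elements $x_i$, then $T(x)=\bigcap T(x_i)$.

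\begin{definition}
An {\em $x$-face} is a $T(x)$-region, a door whose label is not in $T(x)$,
a rim, or a vertex of $B$.  Let $P_{\#}$ be the set of pairs $(x,Q)$,
where $x\in P$ and $Q$ is an $x$-face, ordered by
\[(x,Q)\leq(y,R)\quad\text{if and only if}\quad x\leq y\text{ and }
Q\supset R.\]
\end{definition}

The least element of $P_{\#}$ is $(0,B)$.

\begin{example}
If $P$ is the poset of Example~\ref{ex:interval}, then $J=\{0\}$, and
$P_{\#}$ is the poset of faces of the tile $Z_{\#}\times[0,1]$ described
in Section~\ref{s:intro}.
\end{example}

\begin{lemma}\label{lem:flag}
$P_{\#}$ is a flag poset of length at most $2r+1$.
\end{lemma}

\begin{proof}
Suppose the elements $(x_i,Q_i)$ are pairwise bounded.  Then the $x_i$
have a least upper bound $x$, and the $Q_i$ meet pairwise.  By
Proposition~\ref{prop:helly}, $Q=\bigcap Q_i$ is a face.  If it is an
$x$-face, then $(x,Q)$ is the least upper bound of the $(x_i,Q_i)$.

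If $Q$ is a region, then it is a region for $\bigcap T(x_i)=T(x)$.
Suppose $Q$ were a door with label in $T(x)$.  Then the label lies in
every $T(x_i)$, so every $Q_i$ is a region containing both polygons
adjacent to $Q$.  This is impossible.  Hence, $Q$ is an $x$-face.

The function $(x,Q)\mapsto\rk(x)+2-\dim Q$ is strictly increasing on
$P_{\#}$, and its values lie between $0$ and $2r+1$.
\end{proof}

\subsection{The homology of a face}\label{ss:homology}

Fix $\xi=(x,Q)\in P_{\#}$.  Let $\partial Q$ be the boundary of $Q$ as a
manifold.  Let $\Phi$ be the poset of cells (polygons, sides and vertices)
of $Q$, and let $\partial\Phi$ be the poset of cells of $\partial Q$.  For
$y\geq x$, let $\Phi_y$ be the poset of $y$-faces contained in $Q$.  All
these are ordered by reverse inclusion.  We note three facts.
\begin{enumerate}
\item[(a)] $\Phi_y$ has dimension at most $2$ and contains $\partial\Phi$.
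Also, $\Phi_x=\partial\Phi\cup\{Q\}$.
\item[(b)] $\Phi_y=\Phi$ if $y\notin J$.
\item[(c)] For $x\leq y\leq z$, there are order-preserving maps
$\pi:\Phi\rightarrow\Phi_y$ and $\pi:\Phi_z\rightarrow\Phi_y$, sending a
face to the smallest $y$-face containing it.  They are compatible with
composition and are the identity on $\partial\Phi$.
\end{enumerate}
In (c), a region, or a door with label in $T(y)$, goes to the
$T(y)$-region containing it.  Every other face goes to itself.

We use the following theorem of Thomason \cite{T}.  Let $y\mapsto\Psi_y$
be a contravariant functor from a poset $Y$ to posets, with structure maps
$\pi$.  Order the pairs $(y,R)$, $R\in\Psi_y$, by $(y,R)\leq(z,R')$ if
$y\leq z$ and $R\leq\pi(R')$.  Then this poset is naturally homotopy
equivalent to the homotopy colimit of the $\Psi_y$, which is assembled
from one copy of $(p\text{-simplex})\times\Psi_{y_p}$ for each chain
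$y_0<\cdots<y_p$ in $Y$.

The poset $(P_{\#})_{\geq\xi}$ has this form, with $Y=P_{\geq x}$ and
$\Psi_y=\Phi_y$.  By (a), $(P_{\#})_{>\xi}$ is the union of two upward
closed subsets, defined by $y>x$ and by $R\in\partial\Phi$, respectively.
These two subsets and their intersection are also of this form.  It
follows that $H_*(\xi;k)$ is the homology of the complex $C$ with
\[C_i=\bigoplus_{x=y_0<\cdots<y_p}C_{i-p}(\Phi_{y_p},\partial\Phi;k).\]
Its differential combines the simplicial boundary in $\Phi_{y_p}$ with the
deletion of $y_1,\ldots,y_p$, the map $\pi$ being applied when $y_p$ is
deleted.

Let $C'$ be defined in the same way, with $\Phi$ in place of each
$\Phi_{y_p}$.  It is a tensor product of chain complexes, so
\begin{equation}\label{eq:kunneth}
H_*(C')=H_*(x;k)\otimes H_*(Q,\partial Q;k)
\end{equation}
for any field $k$.  The maps $\pi$ define a chain map $C'\rightarrow C$.
Let $E\subset C$ and $E'\subset C'$ be the sums of the terms with
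$y_p\in J$.  They are subcomplexes, because $J$ is downward closed.

\begin{lemma}\label{lem:compare}
\leavevmode
\begin{enumerate}
\item The induced map $C'/E'\rightarrow C/E$ is an isomorphism.
\item $E_i=E'_i=0$ for $i>r+1$.
\item If $k=\bbQ$, then $H_i(E')=0$ for $i>r$, and $H_i(C')=0$ for
$i>r+1$.
\end{enumerate}
\end{lemma}

\begin{proof}
Statement (1) follows from (b).  A chain in $J$ has $p\leq r-1$, so (2)
follows from (a).

For (3), suppose first that $x\in J$.  Then $Q$ either has dimension at
most $1$ or is a $T(x)$-region with $T(x)\neq\emptyset$.  By
Lemma~\ref{lem:nonorientable}, $H_j(Q,\partial Q;\bbQ)=0$ for $j>1$.  The
complex $E'$ is the tensor product of $C_*(\Phi,\partial\Phi)$ with a
complex that vanishes above degree $r-1$.  This proves the first
assertion.  The second follows from \eqref{eq:kunneth} and
Definition~\ref{def:type}(2).

If $x\notin J$, then $E'=0$ and $\rk(x)\geq r$.  By \eqref{eq:length},
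$H_j(x;\bbQ)=0$ for $j>r-1$.  Since $\dim Q\leq2$, \eqref{eq:kunneth}
again gives the second assertion.
\end{proof}

\begin{proposition}\label{prop:step}
If $P$ has type $r$, then $P_{\#}$ has type $r+1$.
\end{proposition}

\begin{proof}
By Lemma~\ref{lem:flag}, only conditions (2) and (3) of
Definition~\ref{def:type} remain to be checked.

Take $k=\bbQ$, any $\xi\in P_{\#}$, and $i\geq r+2$.  By
Lemma~\ref{lem:compare}(3), $H_i(C')$ and $H_{i-1}(E')$ vanish.  Hence,
$H_i(C/E)\cong H_i(C'/E')=0$.  Since $H_i(E)=0$, we get
$H_i(\xi;\bbQ)=H_i(C)=0$.

Now take $k=\bbF_2$, $\xi=(0,B)$, and $i=2r+1$.  By \eqref{eq:kunneth},
$H_i(C')$ contains
\[H_{2r-1}(0;\bbF_2)\otimes H_2(B,\partial B;\bbF_2),\]
which is nonzero.  Since $i>r+1$, we have $H_i(E')=0$.  So the map
$H_i(C')\rightarrow H_i(C'/E')\cong H_i(C/E)$ is injective.  It factors
through $H_i(C)$, which is therefore nonzero.
\end{proof}

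\subsection{The groups}

\begin{theorem}\label{thm:main}
Suppose $1\leq r\leq n\leq2r-1$.  Then there is a finitely generated
right-angled Coxeter group $W$ with
\[\vcd_{\bbQ}W=r\qquad\text{and}\qquad\vcd_{\bbZ}W=n.\]
\end{theorem}

\begin{proof}
By Example~\ref{ex:interval} and Proposition~\ref{prop:step}, there are
flag posets of every type.  Put $j=2r-1-n$, so that $0\leq j\leq r-1$, and
let $P$ have type $r-j$.  Multiplying a group by $D_\infty$ adds one to
each virtual dimension.  So by Corollary~\ref{cor:type}, the group
$W_P\times D_\infty^{\,j}$ has integral dimension $2(r-j)-1+j=n$ and
rational dimension at most $r$.  Let $W$ be its free product with
$D_\infty^{\,r}$.  Each dimension of $W$ is the maximum of the
corresponding dimensions of the two factors.
\end{proof}

Passing to the commutator subgroup, we get the following.

\begin{corollary}
For every $r\geq1$ there is a finite nonpositively curved cube complex
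whose fundamental group $\Gamma$ satisfies
\[\frac{\cd_{\bbQ}\Gamma}{\cd_{\bbZ}\Gamma}=\frac{r}{2r-1}.\]
This ratio is smaller than $2/3$ as soon as $r\geq3$.
\end{corollary}

\begin{remark}
The Bestvina--Mess formula, in the form given in \cite{B,Dr2}, says that
the cohomological dimension of the visual boundary of the Davis complex is
$\vcd_kW-1$.  So for each $d\geq1$ there is a Coxeter group whose boundary
has covering dimension $2d$ and rational dimension $d$.
\end{remark}

\begin{remark}
The group $W_{P_{\#}}$ is never hyperbolic.  Since $L(P)$ is not a
simplex, $P$ contains an unbounded pair $x,y$.  Choose a polygon of $B$,
two of its rims $R$ and $R'$, and the $T(x)$-region $Q$ and the
$T(y)$-region $Q'$ containing it.  Then $(x,Q)$, $(0,R)$, $(y,Q')$ and
$(0,R')$ span a square without diagonals in the nerve.  They generate
$D_\infty\times D_\infty$.
\end{remark}

\section{An upper bound}\label{s:bound}

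\subsection{Cycles of top dimension}

The number $2r-1$ came from balancing two estimates in
Section~\ref{ss:homology}.  It also arises as an obstruction.  The Davis
complex of $W_L$ has dimension $\dim L+1$, which bounds $\vcd_{\bbZ}W_L$
from above.  We consider the case of equality.  The proof uses the
connection between Coxeter groups and Castelnuovo--Mumford regularity
pointed out in \cite{CKV}.  The commutative algebra is standard and can be
found in \cite{BH,E}.

\begin{theorem}\label{thm:bound}
Suppose $L$ is a flag complex of dimension $n-1$ and
$\vcd_{\bbZ}W_L=n\geq1$.  Then $n\leq2\vcd_{\bbQ}W_L-1$.
\end{theorem}

\begin{proof}
Put $r=\vcd_{\bbQ}W_L$.  Since $W_L$ is infinite, $r\geq1$, and we may
assume $n\geq2$.  By Theorem~\ref{thm:davis}, $L$ carries a nonzero
$(n-1)$-cycle mod $p$ for some prime $p$.  Let $K$ be the union of the
closed simplices in its support.  Suppose $K$ has $f$ simplices of
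dimension $n-1$ and $g$ of dimension $n-2$.  Each of the latter lies in at
least two of the former, so $2g\leq nf$.

By Hochster's formula and Theorem~\ref{thm:davis}, the Stanley--Reisner
ring $\bbQ[L]$ has regularity $r$.  Divide $\bbQ[L]$ and its quotient
$\bbQ[K]$ by the same $n-2$ general linear forms.  This gives a surjection
$A\rightarrow A'$ of graded rings of Krull dimension $2$.  General linear
forms are filter-regular, so $A$ has regularity at most $r$.  Hence, the
local cohomology module $H^2_{\mathfrak m}(A)$ vanishes in degree $r-1$.
So does its quotient $H^2_{\mathfrak m}(A')$.

Let $h$ be the Hilbert polynomial of $A'$.  The Grothendieck--Serre
formula now gives
\[h(r-1)=\dim\bigl(A'/H^0_{\mathfrak m}(A')\bigr)_{r-1}
+\dim H^1_{\mathfrak m}(A')_{r-1}>0.\]
The Hilbert polynomial of $\bbQ[K]$ is
\[f\binom{j-1}{n-1}+g\binom{j-1}{n-2}
+(\text{terms of degree less than } n-2),\]
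and $h$ is its $(n-2)$-fold backward difference.  Thus,
$h(j)=f(j-n+1)+g$.  It follows that $f(r-n)+g>0$, so
$r>n-g/f\geq n/2$.
\end{proof}

\subsection{What remains}

The hypothesis of Theorem~\ref{thm:bound} is a real restriction.  For
example, the nerves $L(P_{\#})$ have dimension greater than the degree of
their top homology, so the theorem does not apply to them.

\begin{question}
Does every infinite Coxeter group $W$ satisfy
$\vcd_{\bbZ}W\leq2\vcd_{\bbQ}W-1$?
\end{question}

A positive answer would show that Theorem~\ref{thm:main} lists all the
possible pairs of dimensions.

\begin{question}
Can a pair $(r,n)$ with $3r<2n$ be realized by a hyperbolic group?  In
particular, is there a torsion-free hyperbolic group $\Gamma$ with
$\cd_{\bbQ}\Gamma=3$ and $\cd_{\bbZ}\Gamma=5$?
\end{question}

\end{document}
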